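# Deciding Correctness of Imperative Programs against Linear Recurrence Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a decision procedure for a class of Hoare triples whose postconditions are defined by recursion and whose programs compute polynomials, exponentials, and towers of exponentials. The programs are sequences of nests of for-loops. Within a nest the inner bounds are fixed, and the updates are linear, or more generally solvable, in the modified variables. Both the bounds and the coefficients may be results of earlier nests. The precondition is a formula of linear arithmetic, and the postcondition is built from linear recurrences by composition. We prove that validity and program equivalence are decidable, and that the ideal of all polynomial equations holding on exit is computable. We also prove that several small relaxations of the class make validity undecidable. The core of the result is an algorithm for the identities between terms built from addition, multiplication, and matrix powers $M^u$, where the entries of $M$ and the exponent $u$ are again such terms. This extends from scalars to matrices the theorem of Richardson and Macintyre on the laws of exponentiation.

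**Keywords:** Program verification, Horn specifications, Linear recurrences, Polynomial invariants, Decidability.

## 1 Introduction

The intended behaviour of a numerical program is often stated by a recursive definition, such as that of the Fibonacci numbers. De Angelis, Fioravanti, Pettorossi, and Proietti (2015) study triples $\{\varphi\}\,\mathit{prog}\,\{\psi\}$ whose assertions are defined in this way by constrained Horn clauses. They show that solvers which look for linear arithmetic (LA) solutions fail already on the Fibonacci program. They then overcome this failure in many cases by a transformation, called linearization, which runs several executions in lock-step.

Their method is incomplete, as any method for the general problem must be. It is therefore natural to ask how much of the problem admits a *complete* method. Classical results cover single linear loops, and sequences of loops whose iteration counts are independent parameters. The difficulty starts when one loop computes the iteration count, or the coefficients, of the next. Two short loops then compute $F(x^y)$, where $F$ is the Fibonacci function, and longer programs compute towers of any height.

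In this paper we show that this form of composition can be handled completely. We define *graded programs* and *recurrence specifications*, and we prove that their validity problem is decidable. More strongly, all polynomial equations among the inputs, the outputs, and the specification functions can be computed (Theorem 1).

First, we translate programs and specifications into terms built from sums, products, and matrix powers. For $1\times1$ matrices with positive entries these are the terms of Tarski's high school algebra, whose identities are decidable (Richardson 1969; Macintyre 1981). That case can be treated by extending the terms to real analytic functions. Our terms have no such extension in general, because eigenvalues may be negative or complex. Moreover, eigenvalues may vanish or collide on sets of inputs defined by arbitrary Diophantine equations, so these inputs cannot be treated by a case analysis.

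Then, we evaluate the terms symbolically in differential fields with exponentiation. A theorem of Ax shows that the result depends only on finitely many residues of the exponents.

Finally, we connect the symbolic result to actual executions by two constructions. A field of Puiseux series shows that every symbolic relation holds at every large enough input with those residues, including the degenerate inputs. A field of convergent $p$-adic transseries shows that no other relation holds.

Section 2 defines the verification problem and translates it into terms. Section 3 shows that linearization does not solve it, and that natural enlargements of it are undecidable. Section 4 presents the procedure, and Section 5 compares it with earlier work. The longer proofs are in the Appendix.

## 2 Translating Partial Correctness into Relations among Matrix Powers

### 2.1 Specifying Programs and Their Correctness

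Variables are of two kinds: *counters* range over $\mathbb N$, and *data variables* range over $\mathbb Z$. A *counter expression* is a polynomial in counters with coefficients in $\mathbb N$. Programs are generated by the grammar

$$c ::= x:=e \;\mid\; c;\,c \;\mid\; \mathtt{loop}\ n\ \mathtt{do}\ c\ \mathtt{end}.$$

Here $n$ is a counter and $e$ is a polynomial with integer coefficients, which must be a counter expression if $x$ is a counter. The number of iterations of a loop is the value of its *bound* $n$ on entry, so every program terminates. An outermost loop is called a *nest*.

**Definition 1 (Graded Program).** A nest is *graded* if the variables can be given weights in $\mathbb N$ such that:

1. a variable has positive weight iff it is assigned in the body;
2. for every assignment $x:=e$ in the body, the weighted degree of $e$ is at most the weight of $x$;
3. the bound of every loop inside the body has weight $0$.

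A program is graded if all its nests are. □

Different nests may use different weights. A nest with fixed inner bounds is graded if it is affine in the variables that it assigns, whatever its dependence on the other variables. Larger weights allow bodies such as $x:=2x+1;\ y:=y+x^2$.

**Definition 2 (Recurrence Function).** The *recurrence functions*, whose arguments and results each have one of the two kinds, are generated by the following rules.

1. Every polynomial with integer coefficients is a recurrence function. It is counter-valued if it is a counter expression.
2. Recurrence functions may be composed, provided that counter arguments receive counter-valued functions. The result has the kind of the outer function.
3. Let $g(p)$ and $b(p)$ be vectors, and $A(p)$ a square matrix, of recurrence functions. Let $n$ be a counter. Then the components of the vector defined by
$$f(0,p)=g(p),\qquad f(n+1,p)=A(p)\,f(n,p)+b(p)$$
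are recurrence functions. They are counter-valued if all entries of $g$, $A$, and $b$ are. □

Recurrences of higher order reduce to Rule 3 in the usual way. The graph of a recurrence function is defined by Horn clauses with LA constraints, using repeated addition for products.

A *recurrence specification* is a triple
$$\{z=p\wedge \mathit{pre}(p)\}\ \mathit{prog}\ \{z_i=f(p)\},$$
where $z$ is the tuple of program variables, $p$ is a tuple of parameters of the same kinds, *pre* is a formula of Presburger arithmetic, and $f$ is a recurrence function. It is *valid* if every execution from an input satisfying *pre* ends in a state satisfying the postcondition.

**Example 1 (Fibonacci Numbers at Powers).** The following graded program, with counters `x`, `y`, `k`, returns $F(x^{y+1})$ in `u`, where $F(0)=0$ and $F(1)=1$.

```
k := x;          loop y do k := x*k end;
u := 0; v := 1;  loop k do t := u; u := u+v; v := t end
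```

Consider the Lucas sequences $U_n(P,Q)$, defined by the clauses

```
lucas(P,Q,0,0).      lucas(P,Q,1,1).
lucas(P,Q,N+2,W) :- N>=0, W=A-B, lucas(P,Q,N+1,W1), lucas(P,Q,N,W0),
                    mult(P,W1,A), mult(Q,W0,B).
```

With $n=x^y$, the program satisfies the postcondition
$$u=F(n)\cdot U_x\big(2F(n+1)-F(n),\,(-1)^n\big),$$
whose right-hand side is a recurrence function of $x$ and $y$. □

**Theorem 1 (Decidability of Correctness).** *Given a graded program, a Presburger precondition, and finitely many recurrence functions of the input, one can compute generators of the ideal of all rational polynomial relations among the input values, the final values, and these functions that hold for every input satisfying the precondition.*

*In particular, validity of recurrence specifications for graded programs is decidable, and so is equivalence of graded programs.*

### 2.2 Encoding Specifications into Terms

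*Terms* in the variables $t=(t_1,\dots,t_k)$ are built from the $t_i$ and the integers by sums, products, and entries of powers $[M^u]_{ij}$. Here $M$ is a square matrix of terms, and the *exponent* $u$ is a *counter term*, that is, a term containing no negative integer. A term denotes a function $\mathbb N^k\to\mathbb Z$, with $M^0=I$.

For terms $f=(f_1,\dots,f_s)$ and $S\subseteq\mathbb N^k$, let $\mathrm{Rel}(f,S)$ be the ideal of all $P\in\mathbb Q[X_1,\dots,X_s]$ such that $P(f(t))=0$ for every $t\in S$.

**Theorem 2 (Relations among Terms).** *Generators of $\mathrm{Rel}(f,\mathbb N^k)$ are computable from $f$. In particular, it is decidable whether two terms denote the same function.*

Theorem 2 is proved in Section 4.

*Proof of Theorem 1.* The inputs satisfying *pre* form a computable finite union of sets $\{v_0+\sum_i t_iv_i \mid t\in\mathbb N^k\}$ (Ginsburg and Spanier 1966). In each of them the counter coordinates of all the $v_i$ are necessarily nonnegative. Intersections of ideals are computable, so we may treat one such set. The inputs are then terms, and the counter inputs are counter terms.

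Executing an assignment preserves this property of the state. We show that executing a nest does too.

Let $\mathbf m$ be the vector of all monomials in the variables of positive weight whose weighted degree is at most the largest weight. Every command in the body maps $\mathbf m$ to $A\mathbf m$, for a matrix $A$ of terms in the variables of weight $0$. For an assignment this follows from Condition 2. For a sequence we multiply the matrices. For an inner loop we raise the matrix of its body to the bound, which is constant by Condition 3. Thus the nest maps $\mathbf m$ to $A^n\mathbf m$, and the new values are terms. Counters never depend on data variables, so the same construction applied to the counters alone gives counter terms for them.

Recurrence functions also map terms to terms, and counter-valued ones yield counter terms, because Rule 3 gives
$$\binom{f(n,p)}{1}=\begin{pmatrix}A(p)&b(p)\\0&1\end{pmatrix}^{n}\binom{g(p)}{1}.$$

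Theorem 2 now gives the ideal, and validity is a membership test in it. To decide equivalence, run the two programs in sequence on disjoint variables, with a precondition that equates their inputs. □

## 3 Limitations of Linearization and of Any Decision Procedure

We first observe that Theorem 1 is not a consequence of linearization.

**Example 2.** The graded program

```
a := 1; loop n do a := 2*a end;  b := 1; loop n do b := 2*b end;  z := a-b
```

satisfies the postcondition $z=0$. In the encoding of De Angelis et al. (2015) every goal for this specification has a single atom, so linearization changes nothing.

Suppose that the clauses have an LA-solution. Let $S$ be the set of pairs $(n,a)$ for which the formula assigned to the second loop, started with $b=1$ and $n$ iterations, admits no output other than $0$. Then $S$ is definable in Presburger arithmetic. It contains $(n,2^n)$, because the clauses of the first loop propagate any admitted output back to the goals. It contains no other pair, because a solution admits the true output $a-2^n$. This is impossible, since the graph of $2^n$ is not semilinear. □

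Next we show that the restrictions of Section 2 cannot simply be dropped.

**Theorem 3 (Undecidable Extensions).** *Validity is undecidable under each of the following changes:*

- *(a) Condition 2 of Definition 1 is dropped, even for programs with a single loop;*
- *(b) Condition 3 is dropped;*
- *(c) a bound may be a data variable, even one that is always nonnegative;*
- *(d) the postcondition may be an inequality.*

*Proof.* Let $P\in\mathbb Z[t]$, and let $Q$ be obtained from $P$ by replacing each coefficient by its absolute value. Start with $d:=P^2;\ n:=Q^2;\ y:=1$, where $n$ is a counter. Then $0\le d\le n$. Continue as follows.

```
(a)  z := d-1; loop n do y := y*z; z := z-1 end
(b)  i := 0;   loop n do i := i+1; z := d*y; loop i do z := z-y end; y := z end
(c)  loop d do y := 0 end
```

In (a) and (b) the final value of $y$ is $\prod_{i=1}^n(d-i)$. Hence in all three cases $y=0$ iff $d\neq0$. For (d), take the postcondition $d>0$. Each triple is valid iff $P$ has no zero in $\mathbb N^k$, which is undecidable (Matiyasevich 1970). □

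## 4 Computing the Relations by Symbolic Evaluation

### 4.1 Removal of Small Exponents

For $T\ge0$ and $m\geq1$, write $a\approx_{T,m}b$ if either $a=b$, or $a,b\ge T$ and $a\equiv b \pmod m$. We extend this relation to tuples componentwise.

**Lemma 1.** *Given a counter term $u$ and a pair $(T,m)$, one can compute $(T',m')$ such that $t\approx_{T',m'}t'$ implies $u(t)\approx_{T,m}u(t')$.*

*Proof.* The relation $\approx_{T,m}$ is a congruence on the semiring $\mathbb N$ with $T+m$ classes. The $d\times d$ matrices over the quotient form a monoid of size $h=(T+m)^{d^2}$. In this monoid the $a$-th power of an element depends only on the class of $a$ under $\approx_{h,h!}$. The claim follows by structural induction, combining thresholds by maximum and moduli by product. □

A tuple of terms is *proper* if, for every subterm $[M^u]_{ij}$ with $M$ of size $d$, we have $u(t)\geq d$ for all $t\in\mathbb N^k$.

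By Lemma 1 we can split $\mathbb N^k$ into finitely many classes on each of which every such $\min(u,d)$ is constant. A class is parametrized by replacing each $t_i$ either by a constant or by $a_i+mt_i$. If an exponent is then a constant smaller than $d$, we write the power as a product. Thus it suffices to prove Theorem 2 for proper tuples. Properness is preserved when a natural number is substituted for a variable.

From now on $f$ is proper and $u=(u_1,\dots,u_r)$ lists the exponents occurring in it.

### 4.2 Power Fields

**Definition 3 (Power Field).** A *power field* is an algebraically closed field $\Omega\supseteq\overline{\mathbb Q}$ together with elements $t_1,\dots,t_k$, derivations $D_1,\dots,D_k$, a subring $U$, a map $L:\Omega^\times\to\Omega$, and a map $(\lambda,v)\mapsto\lambda^v$ from $\Omega^\times\times U$ to $\Omega^\times$, such that:

- (P1) $D_jt_i=\delta_{ij}$.
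- (P2) $U\cap\overline{\mathbb Q}=\mathbb Z$, and $U=\mathbb Z+mU$ for all $m\ge1$.
- (P3) $\lambda^1=\lambda$, $\;(\lambda\mu)^v=\lambda^v\mu^v$, $\;\lambda^{v+w}=\lambda^v\lambda^w$, and $(\lambda^v)^w=\lambda^{vw}$.
- (P4) $L(\lambda\mu)=L(\lambda)+L(\mu)$, $\;L(\lambda^v)=vL(\lambda)$, and $D_jL(\lambda)=D_j\lambda/\lambda$.
- (P5) If $c_1,\dots,c_n\in\overline{\mathbb Q}^\times$ are multiplicatively independent, then $L(c_1),\dots,L(c_n)$ are linearly independent over $\overline{\mathbb Q}$. □

We write $C$ for the field of common constants of the derivations. It is algebraically closed and contains $\overline{\mathbb Q}$ and $L(\overline{\mathbb Q}^\times)$. No upper bound on $C$ is assumed.

By (P2), every $v\in U$ has a unique residue modulo each $m$, and hence a residue in $\widehat{\mathbb Z}=\varprojlim\mathbb Z/m\mathbb Z$. If $\zeta^m=1$, then $\zeta^v=\zeta^a$, where $a$ is the residue of $v$ modulo $m$.

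For a $d\times d$ matrix $M$ over $\Omega$ and $v\in U$, define
$$M^v=\sum_{\lambda\ne0}\ \sum_{j<d}\binom vj\,\lambda^{v-j}\,(M-\lambda I)^j\,\Pi_\lambda, \tag{1}$$
where $\lambda$ ranges over the nonzero eigenvalues and $\Pi_\lambda$ is the projection onto the generalized eigenspace of $\lambda$. For an integer $v\ge d$ this is the ordinary power.

We say that $f$ is *defined* in $\Omega$ if, when its subterms are evaluated from the inside out using (1), every exponent gets a value in $U$. The residues of $u_1,\dots,u_r$ then form the *residue vector* $\alpha\in\widehat{\mathbb Z}^r$ of $\Omega$.

### 4.3 SYM: Symbolic Evaluation

A *tower* in a power field is a chain of subfields $F_0\subset\dots\subset F_n=F$ of the following form. The field $F_0$ is the algebraic closure of $\mathbb Q(t)$. For $j\geq1$, the field $F_j$ is the algebraic closure of $F_{j-1}(e_j)$, where
$$e_j=\lambda_j^{w_j}\notin F_{j-1},\qquad \lambda_j\in F_{j-1}^\times,\qquad w_j\in U\cap F_{j-1}.$$

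Let $V\subseteq U\cap F$ be a subring that contains $w_1,\dots,w_n$ and is *pure*, meaning that $v\in U$ and $Nv\in V$ with $N\geq1$ imply $v\in V$. Put $W=F^\times\otimes_{\mathbb Z}V$, written additively. By (P3) there is a homomorphism $\mathrm{ev}:W\to\Omega^\times$ with $\mathrm{ev}(\lambda\otimes v)=\lambda^v$.

Let $G_j$ be the group of all $\mu$ such that $\mu^N$ is an integer power of $\lambda_j$ for some $N\geq 1$. For $\mu\in G_j$ we have $\mu^{w_j}\in F_j$. Let $H\subseteq W$ be generated by $F^\times\otimes1$ and by the elements
$$\mu^{w_j}\otimes v\;-\;\mu\otimes w_jv\qquad(1\le j\le n,\ \mu\in G_j,\ v\in V). \tag{2}$$

The map ev sends the elements (2) to $1$, so $\mathrm{ev}(H)\subseteq F$. Informally, $H$ consists of the powers that the laws (P3) reduce to known quantities. Every other power is as new as it can be.

**Lemma 2 (Rigidity).** *If $h\in W\setminus H$, then $\mathrm{ev}(h)$ is transcendental over the compositum $CF$.*

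The procedure SYM of Figure 1 builds a copy of a tower inside the computable field
$$\mathbb K=\overline{\mathbb Q(T_1,\dots,T_k,E_1,E_2,\dots)}.$$
It takes for $V$ the least pure subring containing the values of the exponents evaluated so far. Its only information about $\Omega$ is an oracle that returns $\alpha\bmod m$ for any $m$.

---

*Input:* a proper tuple $f$, and an oracle for $\alpha\in\widehat{\mathbb Z}^r$.
*Output:* generators of an ideal of $\mathbb Q[X_1,\dots,X_s]$.

INITIALIZATION: $n:=0$; give each $t_i$ the value $T_i$.

*For* every subterm, innermost first:

- If it is an integer, a sum, or a product, compute its value in $\mathbb K$.
- If it is $[M^v]_{ij}$, then *for* every nonzero eigenvalue $\lambda$ of $M$, decide whether $\lambda\otimes v\in H$.
  - FOLDING: If so, find $\mu$ such that $\lambda\otimes v-\mu\otimes1$ is an integer combination of elements (2), and put $\lambda^v:=\mu$.
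  - DEFINITION: If not, put $n:=n+1$, $\ \lambda_n:=\lambda$, $\ w_n:=v$, and $\lambda^v:=E_n$.

  Then compute the value of the subterm by (1).

*Return* the ideal of the rational polynomial relations among the values of $f_1,\dots,f_s$.

**Figure 1.** SYM: the symbolic evaluation procedure.

---

For instance, suppose that the definitions $E_1=2^a$ and $E_2=E_1^{\,b}$ have been made. Then $4\otimes ab$ is congruent to $E_2^2\otimes1$ modulo the elements (2), and so $4^{ab}$ is folded to $E_2^2$.

**Theorem 4 (Termination and Correctness of SYM).** *Let $f$ be defined in a power field $\Omega$ with residue vector $\alpha$. Then SYM terminates with oracle $\alpha$, and it returns the ideal of all rational polynomial relations among the values of $f$ in $\Omega$.*

### 4.4 The Decision Procedure

Two families of power fields connect SYM to integer inputs. The first shows that the relations found by SYM are true.

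**Theorem 5 (Specialization).** *For every $\tau\in\mathbb N^k$ there is a power field in which $f$ is defined, whose residue vector is $u(\tau)$, and such that every rational polynomial relation among the values of $f$ in that field is satisfied by $f(\tau)$.*

The second shows that SYM misses no relation. We write ${}^*X$ for the ultrapower of $X$ with respect to a fixed nonprincipal ultrafilter on $\mathbb N$.

**Theorem 6 (Realization).** *Let $k\geq1$, $\tau\in\mathbb N^k$, and $m\ge1$. There are a point $t^*\in\tau+m\cdot{}^*\mathbb N^k$ and a power field $\Omega\subseteq{}^*\overline{\mathbb Q}_p$, with $U=\Omega\cap{}^*\mathbb Z$, in which $f$ is defined and every subterm $g$ has the value $g(t^*)$.*

*Proof of Theorem 2.* We use induction on $k$. For $k=0$ the terms are integers, so let $k\geq1$.

By Lemma 1, for every $m$ we can compute $T_m$ and $m'$ such that, on the set $S_m=\{t\mid t_i\geq T_m\text{ for all }i\}$, the vector $u(t)\bmod m$ depends only on $t\bmod m'$. Let $A_m$ be the set of these vectors. It is finite and computable. Each of its elements is attained at points all of whose coordinates are arbitrarily large. Hence the reduction maps $A_{mn}\to A_m$ are well defined and onto. Let $A\subseteq\widehat{\mathbb Z}^r$ be their inverse limit, which is compact.

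Every $\alpha\in A$ is the residue vector of a power field in which $f$ is defined. Indeed, choose points $\tau^{(n)}$ with $u(\tau^{(n)})\equiv\alpha\pmod{n!}$, and take an ultraproduct of the fields of Theorem 5. The axioms and formula (1) are first-order, with parameters from $\overline{\mathbb Q}$, so they are preserved.

By Theorem 4, SYM terminates for every $\alpha\in A$, and each run consults finitely many residues. By compactness there is an $m$ such that all these runs consult only residues modulo divisors of $m$. We find such an $m$ by simulating SYM for $n$ steps on each $a\in A_{n!}$, for $n=1,2,\dots$, until all the simulations terminate without asking for any other residue.

Let $I_a$ be the ideal returned for $a\in A_m$. We claim that
$$\mathrm{Rel}(f,S_m)=\bigcap_{a\in A_m}I_a .$$

Let $P$ lie in the intersection and let $\tau\in S_m$. The run of SYM with oracle $u(\tau)$ coincides with the run for $a=u(\tau)\bmod m$. By Theorems 4 and 5, $P(f(\tau))=0$.

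Conversely, let $P\in\mathrm{Rel}(f,S_m)$ and $a\in A_m$. Choose $\tau\in S_m$ with $u(\tau)\equiv a\pmod m$, and apply Theorem 6 with modulus $m'$. By Łoś's theorem, $P(f(t^*))=0$ and $u(t^*)\equiv a\pmod m$. By Theorem 4, $P\in I_a$.

Every point outside $S_m$ satisfies one of the finitely many equations $t_i=c$ with $c<T_m$. The ideals for these sets are computable by induction. Their intersection with $\mathrm{Rel}(f,S_m)$ is $\mathrm{Rel}(f,\mathbb N^k)$. □

## 5 Conclusions and Related Work

We have shown that correctness with respect to recursively defined postconditions is decidable for a class of programs that is closed under sequential composition, with no limit on how often computed values become loop bounds or coefficients. We give no complexity bound, and the procedure has not been implemented.

The method of De Angelis et al. (2015) remains applicable to programs outside our class, such as the greatest common divisor, which compare computed values. Theorem 3 indicates why such comparisons are excluded here. We have not addressed their general question of when satisfiability implies solvability in a given constraint domain.

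Equivalence of loop programs is undecidable at nesting depth two (Meyer and Ritchie 1967). Tsichritzis (1970) proved it decidable for non-nested loops over the instructions $x:=0$, $x:=y$, and $x:=x+1$. All those programs are graded. Cherniavsky (1976) and Ibarra and Rosier (1984) study related simple languages, which compute the Presburger functions or go somewhat beyond them.

The closest predecessor of Theorem 2 is the decidability of the identities of the positive integers with addition, multiplication, and exponentiation (Richardson 1969; Macintyre 1981; see also Gurevič 1985). It is the case of $1\times1$ matrices and counter terms.

Kauers and Zimmermann (2008) compute the relations among linear recurrence sequences, which corresponds to constant matrices and exponents that are variables. Kauers (2007) and Bell and Sun (2026) decide identities for classes of sequences in one variable generated by polynomial or rational recurrences. Those classes are incomparable with ours: they contain $n!$, whereas the term $n^n$ is not polynomial recursive (Cadilhac et al. 2020).

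All polynomial invariants are computable for solvable loops under suitable hypotheses (Rodríguez-Carbonell and Kapur 2007; Humenberger et al. 2018), and for nondeterministic affine programs (Hrushovski et al. 2023). In these settings the number of iterations of a loop is not tied to values computed earlier. The passage from solvable to linear updates by listing monomials, which we use in Section 2.2, is standard (de Oliveira et al. 2016).

Our proofs use several known ideas. Lemma 2 is a consequence of the theorem of Ax (1971), in the style of the structure theorem of Risch (1979). Power fields resemble the fields with raising to powers of Zilber (2003). The use of $p$-adic analysis for recurrences goes back to the Skolem–Mahler–Lech theorem. The field of Theorem 6 is modelled on logarithmic-exponential series (van den Dries et al. 2001) and on series supported in cones (McDonald 1995). To our knowledge, the new ingredients are the realization of such a differential field by the actual integer values of the terms, and the uniform treatment of degenerate inputs in Theorem 5.

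Two questions remain open here. One is the complexity of validity. The other is whether the procedure extends to nests whose bodies contain nondeterministic choices.

## Appendix

We use the following published results.

**(F1)** (Ax 1971, Theorem 3.) Let a field of characteristic $0$ have derivations $D_j$ with field of common constants $C$. Let $y_1,\dots,y_N$ and nonzero $z_1,\dots,z_N$ satisfy $D_jy_i=D_jz_i/z_i$. If no nontrivial power product of the $z_i$ lies in $C$, then $\operatorname{trdeg}_CC(y,z)\ge N+\operatorname{rank}(D_jy_i)$.

**(F2)** (Brumer 1967.) The $p$-adic logarithms of multiplicatively independent algebraic numbers that are $p$-adic units are linearly independent over $\overline{\mathbb Q}$.

**(F3)** (Elliott 1979.) Finitely many positive elements of a totally ordered abelian group are $\mathbb N$-linear combinations of finitely many $\mathbb Z$-linearly independent positive elements of that group.

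**(F4)** In $\mathbb K$ one can compute roots of polynomials. For finitely many elements one can compute their $\mathbb Q$-linear relations and their polynomial relations, by effective field theory (Fröhlich and Shepherdson 1956) and elimination. One can also compute their multiplicative relations (Masser 1988; Derksen et al. 2005).

### Normal forms

Fix a tower and a ring $V$ as in Section 4.3. By (P2) and purity, $V/\mathbb Z$ is torsion-free and divisible. Hence $W/(F^\times\otimes1)=F^\times\otimes(V/\mathbb Z)$ is a $\mathbb Q$-vector space. For fixed $j$ and $v$, the elements (2) form a homomorphic image of the divisible group $G_j$. Therefore $W/H$ is a $\mathbb Q$-vector space too.

Put $X=F^\times\otimes\mathbb Q$ and $V_{\mathbb Q}=\mathbb Q\cdot V\subseteq F$. It follows that $h\in H$ iff the image of $h$ in $X\otimes_{\mathbb Q}V_{\mathbb Q}$ lies in $X\otimes1+R$, where $R$ is spanned by the elements $e_j\otimes v-\lambda_j\otimes w_jv$ with $v\in V_{\mathbb Q}$.

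Let $Y\subseteq X$ be a subspace containing all $\lambda_j$ and $e_j$. Call a basis of $Y$ *adapted* if it contains $e_1,\dots,e_n$ and the expansion of each $\lambda_j$ involves no $e_i$ with $i\ge j$. Given $h\in Y\otimes V_{\mathbb Q}$, replace $e_j\otimes v$ by $\lambda_j\otimes w_jv$ for $j=n,\dots,1$. The result has the form
$$\mathrm{NF}(h)=\sum_b b\otimes v_b,$$
where $b$ ranges over the basis elements other than the $e_j$.

We have $h-\mathrm{NF}(h)\in R$. No nonzero element of $R$ has the displayed form, as one sees from the largest index $j$ that it uses. Thus NF is a linear projection with kernel $R$. Consequently, for $h\in W$ whose image lies in $Y\otimes V_{\mathbb Q}$,
$$h\in H\iff \mathrm{NF}(h)\in\operatorname{span}_{\mathbb Q}\{\mathrm{NF}(b\otimes1)\mid b\text{ in the basis of }Y\}. \tag{3}$$

### Proof of Lemma 2 (Rigidity)

We use induction on the height $n$ of the tower.

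*Step 1: $t_1,\dots,t_k,e_1,\dots,e_n$ are algebraically independent over $C$.* For $n=0$ this follows from (P1). For $n>0$, apply the lemma to the tower of height $n-1$, with $V=U\cap F_{n-1}$ and $h=\lambda_n\otimes w_n$. This $h$ is not in the corresponding group $H$, because $e_n\notin F_{n-1}$. So $e_n$ is transcendental over $CF_{n-1}$.

Thus $F$ and $C$ are algebraically independent over the algebraically closed field $\overline{\mathbb Q}$. Hence they are linearly disjoint over it, and $F\cap C=\overline{\mathbb Q}$.

*Step 2: applying (F1).* Choose an adapted basis of $X$ as follows. Start with a basis of $\overline{\mathbb Q}^\times\otimes\mathbb Q$ and add $t_1,\dots,t_k$. Extend to a basis of $F_0^\times\otimes\mathbb Q$ and add $e_1$. Extend to a basis of $F_1^\times\otimes\mathbb Q$, and so on. Represent the basis elements by elements of $F^\times$.

Suppose that $\mathrm{ev}(h)$ is algebraic over $CF$. We must show that $h\in H$. Let $B$ consist of the $t_i$ and of the transcendental basis elements, other than the $e_j$, that occur in the expansions of $h$ and of the $\lambda_j$. Let $K$ be the algebraic closure of $C(t,e,L(B))$ in $\Omega$. Then
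$$\operatorname{trdeg}_CK\le k+n+|B|.$$
The field $K$ contains $F$. By induction on $j$ it contains $L(e_j)=w_jL(\lambda_j)$. It therefore contains both $\mathrm{ev}(h)$ and $L(\mathrm{ev}(h))$.

Apply (F1) to the pairs $(L(z),z)$ with $z\in B\cup\{e_1,\dots,e_n\}$. No nontrivial power product of these elements is in $C$, since $F\cap C=\overline{\mathbb Q}$. The rank is $k$, since $B$ contains the $t_i$. Hence $\operatorname{trdeg}_CK=k+n+|B|$, and the elements $L(b)$, $b\in B$, are algebraically independent over $CF$.

If we add $z=\mathrm{ev}(h)$, the conclusion of (F1) becomes false. So some power product of these elements, involving $\mathrm{ev}(h)$ nontrivially, lies in $C$. Taking roots, we obtain $\mu\in F^\times$, in the span of $B$ and the $e_j$, such that $h'=h-\mu\otimes1$ satisfies $\mathrm{ev}(h')\in C$. By (P4), $L(\mathrm{ev}(h'))\in C$.

*Step 3: the normal form of $h'$.* Write
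$$\mathrm{NF}(h')=\sum_{b\in B}b\otimes v_b+\sum_c c\otimes v_c,$$
where the $c$ are algebraic basis elements. The linear map $g\otimes v\mapsto vL(g)$ agrees with $L\circ\mathrm{ev}$ and vanishes on $R$. Hence
$$\sum_b v_bL(b)+\sum_c v_cL(c)\in C.$$

By Step 2, every $v_b$ is $0$. Now expand the $v_c$ in a $\overline{\mathbb Q}$-basis of $F$ that contains $1$. This basis is linearly independent over $C$. By (P5), the coefficients of its elements other than $1$ all vanish. Thus $v_c\in\overline{\mathbb Q}\cap V_{\mathbb Q}$, which equals $\mathbb Q$ by (P2). So $\mathrm{NF}(h')\in X\otimes1$, whence $h'\in H$ and $h\in H$. □

### Proof of Theorem 4 (Termination and Correctness of SYM)

In $\mathbb K$, let $F_n$ be the algebraic closure of $\mathbb Q(T_1,\dots,T_k,E_1,\dots,E_n)$. At a DEFINITION step, SYM fixes computable compatible systems of roots $\lambda_n^{1/N!}$ and $E_n^{1/N!}$. It defines the powers needed in (2) by
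$$\big(\zeta\cdot(\lambda_n^{1/N!})^a\big)^{w_n}:=\zeta^{w_n}\,(E_n^{1/N!})^a, \tag{4}$$
where $a\in\mathbb Z$ and $\zeta$ is a root of unity. The value $\zeta^{w_n}$ is read from the oracle, since $w_n$ is the value of one of the exponents $u_i$.

We maintain the following invariant. There is an embedding $\sigma:F_n\to\Omega$ over $\overline{\mathbb Q}$ such that:

- $\sigma(T_i)=t_i$, and the image of $F_0\subset\dots\subset F_n$ is a tower;
- $\sigma$ maps every value computed so far, and every power defined by (4), to the corresponding value in $\Omega$.

Initially this holds by (P1). Through $\sigma$, the ring $V$ and the group $H$ used by SYM are identified with those of the tower in $\Omega$.

*The test is effective.* Scan the list $\lambda_1,E_1,\dots,\lambda_n,E_n,\lambda$, and keep the elements that are multiplicatively independent of those already kept. Each $E_j$ is kept, because its predecessors lie in $F_{j-1}$. This gives an adapted basis of a finite-dimensional space $Y$. Condition (3) is then a $\mathbb Q$-linear problem on finitely many elements of $\mathbb K$. By (F4) all of this is computable.

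*FOLDING.* The ring $V$ consists of the elements $P(u)/N$, where $P$ is an integer polynomial in the exponents evaluated so far and $P(\alpha)\equiv0\pmod N$. So $V$ can be enumerated with the oracle. The elements (2) can be enumerated using (4). An equality in $W$ follows from finitely many instances of bilinearity. Hence an exhaustive search finds $\mu$. Applying ev gives $\sigma(\lambda)^{\sigma(v)}=\sigma(\mu)$.

*DEFINITION.* Here $\lambda$ is not a root of unity, because $W/H$ is torsion-free. So (4) is unambiguous. By Lemma 2, $\sigma(\lambda)^{\sigma(v)}$ is transcendental over $\sigma(F_{n-1})$, where $n$ is the new height.

The elements $\sigma(\lambda^{1/N!})^{\sigma(v)}$ are compatible roots of it, and each is transcendental over $\sigma(F_{n-1})$. Mapping $E_n^{1/N!}$ to them therefore extends $\sigma$ to the increasing union of the rational function fields $F_{n-1}(E_n^{1/N!})$. Extend it further to the algebraic closure $F_n$. The equations (4) hold in $\Omega$ by (P3), because $\alpha$ is the residue vector of $\Omega$.

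Formula (1) commutes with $\sigma$, so the invariant is preserved. There are finitely many subterms and eigenvalues, so SYM terminates. Since $\sigma$ is injective, the symbolic values of $f$ and its values in $\Omega$ satisfy the same relations. □

### Proof of Theorem 5 (Specialization)

*The coefficient field.* Let $K_0$ be the algebraic closure of $\mathbb Q(s_1,\dots,s_k)$, with the derivations $\partial_j=\partial/\partial s_j$. Given $K_n$, choose a basis of $K_n^\times\otimes\mathbb Q$ extending the one chosen before. For each new basis element $b$, adjoin an indeterminate $y_b$ with $\partial_jy_b=\partial_jb/b$. Let $K_{n+1}$ be the algebraic closure of the result.

On $K=\bigcup_n K_n$, the assignment $b\mapsto y_b$ extends to a homomorphism $L_0:K^\times\to K$ with $\partial_jL_0(c)=\partial_jc/c$. It satisfies (P5), because the $y_b$ are linearly independent over $\overline{\mathbb Q}$.

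*The power field.* Let $\Omega$ be the field of Puiseux series in $x$ over $K$, and let $\mathfrak m$ be the set of series of positive order. Let $\partial_j$ act on coefficients, and put
$$D_j=x^{-1}\partial_j,\qquad t_i=\tau_i+s_ix,\qquad U=\mathbb Z+\mathfrak m.$$
For $c\in K^\times$, $\gamma\in\mathbb Q$, $\eta,\delta\in\mathfrak m$, and $a\in\mathbb Z$, put
$$L\big(c\,x^\gamma(1+\eta)\big)=L_0(c)+\log(1+\eta),\qquad \lambda^{a+\delta}=\lambda^a\exp\big(\delta L(\lambda)\big).$$
The exponential is defined because $L(\lambda)$ always has order at least $0$.

Axioms (P1), (P2), (P4), (P5), and the first three laws of (P3) follow directly. For the last law, let $v=a+\delta$ and $w=b+\delta'$. Then
$$(\lambda^v)^w=\lambda^{ab}\exp\big((b\delta+\delta'v)L(\lambda)\big)=\lambda^{vw}.$$

*The values.* We prove by induction that every subterm $g$ has its value in $g(\tau)+\mathfrak m$. This implies all the assertions of the theorem.

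Only the case of a power needs proof. Let $M$ be a $d\times d$ matrix whose entries have order at least $0$. Let $v=a+\delta$ with $\delta\in\mathfrak m$, where $a\ge d$ by properness. It suffices to show that all entries of $M^v-M^a$ lie in $\mathfrak m$.

The eigenvalues $\lambda_0,\dots,\lambda_{d-1}$ of $M$, listed with multiplicity, have order at least $0$. At an eigenvalue $\lambda\ne0$, let $\psi$ have the Taylor expansion
$$\psi(\lambda+Z)=\lambda^v(1+Z/\lambda)^v-(\lambda+Z)^a.$$
At the eigenvalue $0$, let $\psi$ have the zero expansion. Since $a\geq d$, formula (1) and Newton interpolation give
$$M^v-M^a=\sum_{j<d}\psi[\lambda_0,\dots,\lambda_j]\prod_{i<j}(M-\lambda_iI),$$
where the coefficients are confluent divided differences.

Let $S$ be a submultiset of $j+1$ eigenvalues, and let $\omega$ be the least order of its elements. We claim that
$$\operatorname{ord}\psi[S]\ \ge\ \operatorname{ord}\delta+(a-j)\,\omega. \tag{5}$$
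As $a>j$ and $\omega\ge0$, this shows that $\psi[S]\in\mathfrak m$ and completes the proof. We prove (5) by induction on $j$.

If all elements of $S$ are $0$, then $\psi[S]=0$.

Suppose that all elements have the form $\lambda(1+\eta_i)$, with $\lambda\neq0$ and $\eta_i\in\mathfrak m$. At these points $\psi$ and its Taylor expansions are given by $\psi(\lambda(1+Z))=\lambda^a\varphi(Z)$, where
$$\varphi(Z)=(1+Z)^a\Big(\exp\big(\delta L(\lambda)+\delta\log(1+Z)\big)-1\Big).$$
Every coefficient $\varphi_n$ of $\varphi$ has order at least $\operatorname{ord}\delta$. Moreover,
$$\psi[S]=\lambda^{a-j}\sum_{n\ge j}\varphi_n\,h_{n-j}(\eta_0,\dots,\eta_j),$$
where the $h_i$ are the complete symmetric polynomials. This gives (5).

In the remaining case, choose $\lambda\in S$ of order $\omega$ and $\mu\in S$ with $\mu/\lambda\notin1+\mathfrak m$. Then $\lambda-\mu$ has order exactly $\omega$, and
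$$\psi[S]=\frac{\psi[S\setminus\mu]-\psi[S\setminus\lambda]}{\lambda-\mu}.$$
By induction, the numerator has order at least $\operatorname{ord}\delta+(a-j+1)\omega$. This gives (5). □

### Proof of Theorem 6 (Realization)

Fix a prime $p$, an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, and a homomorphism $q\mapsto p^q$ from $\mathbb Q$ to $\overline{\mathbb Q}_p^\times$ extending the integer powers. Let val be the valuation with $\operatorname{val}(p)=1$.

Choose $\ell\in\overline{\mathbb Q}_p$ outside the countable $\overline{\mathbb Q}$-span of the logarithms of the algebraic $p$-adic units. Let $L$ be the branch of the $p$-adic logarithm with $L(p)=\ell$. The space $\overline{\mathbb Q}^\times\otimes\mathbb Q$ has a basis consisting of $p$ and of $p$-adic units. So $L$ satisfies (P5), by (F2) and the choice of $\ell$.

All these maps, as well as integer powers, extend to the ultrapower. An element of ${}^*\overline{\mathbb Q}_p$ is *infinitesimal* if its valuation exceeds every standard integer. A *convergent series* is a standard power series over a finite extension of $\mathbb Q_p$ that converges near $0$. It can be evaluated at infinitesimals, and formal identities between such series remain true under evaluation.

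Let $\Gamma$ be a $\mathbb Q$-subspace of $\mathbb Q\cdot{}^*\mathbb Z$ with $\Gamma\cap\mathbb Q=0$. Its nonzero elements are infinite, so $p^\gamma$ is infinitesimal for every positive $\gamma\in\Gamma$. Let $\mathbb F(\Gamma)$ be the ring of all elements
$$p^{\gamma_0}\,g(p^{\gamma_1},\dots,p^{\gamma_n}), \tag{6}$$
where $g$ is a convergent series, $\gamma_i\in\Gamma$, and $\gamma_1,\dots,\gamma_n>0$. Let $\mathfrak n$ be the set of the elements (6) with $\gamma_0=0$ and $g(0)=0$.

**Lemma 3.** *The ring $\mathbb F(\Gamma)$ is an algebraically closed field. Each of its nonzero elements has the form $c\,p^\gamma(1+\eta)$, with $c\in\overline{\mathbb Q}_p^\times$, $\gamma\in\Gamma$, and $\eta\in\mathfrak n$.*

*For every $\mathbb Q$-linear map $\chi:\Gamma\to\mathbb F(\Gamma)$ there is a derivation $D$ of $\mathbb F(\Gamma)$ over $\overline{\mathbb Q}_p$ that satisfies $Dp^\gamma=\chi(\gamma)p^\gamma$ and obeys the chain rule for convergent series at arguments in $\mathfrak n$.*

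*Proof.* By (F3) and a monomial substitution, we may assume that $\gamma_1,\dots,\gamma_n$ in (6) are linearly independent.

Suppose that $g\neq0$. By Dickson's lemma, $g$ is a finite sum $\sum_aZ^ag_a$ over the minimal exponents $a$ of its support, where each $g_a$ is convergent and $g_a(0)\ne0$. The elements $\sum_ia_i\gamma_i$ are distinct. Factoring out the power of $p$ given by the least of them puts (6) in the form $c\,p^\gamma(1+\eta)$. In particular, a nonzero series has a nonzero value, and this value is invertible in $\mathbb F(\Gamma)$.

The map $c\,p^\gamma(1+\eta)\mapsto\gamma$ is a valuation, with residue field $\overline{\mathbb Q}_p$ and divisible value group $\Gamma$. It is henselian, by the implicit function theorem for convergent series. A henselian field with divisible value group and algebraically closed residue field of characteristic $0$ is algebraically closed.

Define $D$ on an expression (6) by the product and chain rules. Since $\chi$ is linear, the result is unchanged by monomial substitutions and by moving a factor $p^\gamma$ into the series. Any two expressions can be rewritten in this way with the same $\gamma_0$ and the same independent $\gamma_1,\dots,\gamma_n$. If their values agree, then so do their series, by the first part of the proof. Thus $D$ is well defined, and the required rules follow from those for convergent series. □

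*The input point.* Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=p^{\mathrm{tow}(n)}$. Choose infinite $\nu_1,\dots,\nu_k\in{}^*\mathbb N$ whose pairwise differences are infinite. For standard $j\ge0$ put
$$s_{i,j}=\mathrm{tow}(\nu_i-j),\qquad t_i^*=\tau_i+m\,s_{i,0}.$$

The $s_{i,j}$ and $1$ are linearly independent over $\mathbb Q$, because the ratio of any two of them is infinite in one order or the other. Let $\Gamma_0$ be the span of the $s_{i,j}$ with $j\ge1$. Since $s_{i,j}=p^{s_{i,j+1}}$, the field $\mathbb F(\Gamma_0)$ contains $\Gamma_0$ and the $t_i^*$.

For $h=1,\dots,k$, define $\chi_h$ on $\Gamma_0$ by
$$\chi_h(s_{i,1})=\frac{\delta_{hi}}{m\,s_{i,0}},\qquad \chi_h(s_{i,j+1})=\frac{\chi_h(s_{i,j})}{\ell\,s_{i,j}}\quad(j\ge1).$$
The derivations $D_h$ of Lemma 3 then satisfy $D_ht_i^*=\delta_{hi}$. They also satisfy
$$\chi_h(\gamma)=\ell\,D_h\gamma\qquad\text{for all }\gamma\in\Gamma_0. \tag{7}$$

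*Closing under exponents.* Suppose that $\Gamma_n\subseteq\mathbb F(\Gamma_n)$ and that (7) holds on $\Gamma_n$. Let $\Gamma_{n+1}\supseteq\Gamma_n$ be a complement of $\mathbb Q$ in $\mathbb Q\cdot({}^*\mathbb Z\cap\mathbb F(\Gamma_n))$. Extend $\chi_h$ to $\Gamma_{n+1}$ by formula (7), which makes sense because $\Gamma_{n+1}\subseteq\mathbb F(\Gamma_n)$. The new derivations extend the old ones, so the same hypotheses hold for $\Gamma_{n+1}$.

Put $\Gamma=\bigcup_n\Gamma_n$, $\ \Omega=\mathbb F(\Gamma)$, and $U=\Omega\cap{}^*\mathbb Z$. Then $\mathbb Q\cdot U=\mathbb Q\oplus\Gamma$, and (7) holds on $\Gamma$.

*Logarithms.* Let $\lambda=c\,p^\gamma(1+\eta)$. Then
$$L(\lambda)=L(c)+\ell\gamma+\log(1+\eta)\in\Omega.$$
By (7),
$$D_hL(\lambda)=\chi_h(\gamma)+\frac{D_h\eta}{1+\eta}=\frac{D_h\lambda}{\lambda}.$$

*Powers.* Let $v\in U$, and write $c=p^qc_1$ with $c_1$ a unit. We show that each of the three factors of
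$$\lambda^v=p^{(q+\gamma)v}\cdot(1+\eta)^v\cdot c_1^v$$
lies in $\Omega$.

The first does because $(q+\gamma)v\in\mathbb Q\cdot U=\mathbb Q\oplus\Gamma$.

The second equals $\exp(v\log(1+\eta))$. Its argument lies in $\mathfrak n$, because $\operatorname{val}(v)\ge0$.

For the third, choose a standard $N\geq1$ with $c_1^N=\exp(b)$ and $\operatorname{val}(b)>1$. Write $v=a+Nv'$, with $a$ a standard integer and $v'\in U$. Since $\operatorname{val}(v')\ge0$, we have $v'=v_0+\eta'$, where $v_0\in\overline{\mathbb Q}_p$ has nonnegative valuation and $\eta'\in\mathfrak n$. Then
$$c_1^v=c_1^a\,\exp(v_0b)\,\exp(\eta'b)\in\Omega.$$

*Conclusion.* We have verified (P1), with $t_i=t_i^*$, as well as (P5) and the last identity of (P4). Axioms (P2) and (P3) and the other identities of (P4) follow from Łoś's theorem and the closure properties just proved. So $\Omega$ is a power field.

Formula (1) gives the true matrix power for every integer exponent at least $d$, and hence for every such exponent in ${}^*\mathbb Z$. Since $f$ is proper, structural induction shows that every subterm $g$ has the value $g(t^*)$ in $\Omega$, and that this value lies in $\Omega\cap{}^*\mathbb Z=U$. □
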